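# Monodromy groups of Calabi–Yau complete intersections in Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Picard–Fuchs equation attached to a Calabi–Yau complete intersection of odd dimension at least three in $G(k,n)$ has arithmetic monodromy whenever $2\le k\le n-2$ and $n\neq 2k$.

## 1. Introduction

A Zariski dense subgroup of an integral symplectic group is called *arithmetic* if it has finite index, and *thin* otherwise. The problem of deciding which case holds for a monodromy group goes back to Griffiths and Schmid [GS] and was revived by Sarnak [Sar]. The Picard–Fuchs equations of mirror symmetry are basic test cases. In this paper we solve the problem for odd-dimensional Calabi–Yau complete intersections in the Grassmannians $G(k,n)$ with $2\le k\le n-2$ and $n\ne 2k$. The complete intersection 3-folds and their operators were found in [BCKS] and are listed in Table 1.

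Among the fourteen hypergeometric Calabi–Yau operators, seven have thin monodromy by Brav and Thomas [BT], and seven have arithmetic monodromy by Singh and Venkataramana [SV] and Singh [Sin]. Hofmann and van Straten [HvS] ask for the answer for the other operators in the list [AESZ], and they find six arithmetic examples by computer. Further individual examples come from double octics [Chm], [DO]. Hofmann and van Straten also propose a rule, which they call a wild guess, for operators whose singular point nearest to the origin has exponents $0,1,1,2$. Put
$$\Lambda=\frac{7h-2H^3}{24},\qquad h=\frac{H^3}{6}+\frac{c_2.H}{12}.$$
The rule predicts infinite index if $\Lambda>1$ and finite index if $\Lambda<1$.

| No. | Grassmannian | degrees | $H^3$ | $c_2.H$ | $\Lambda$ | monodromy |
|---|---|---|---|---|---|---|
| 6 | $G(2,4)$ | $4$ | 8 | 56 | 13/12 | thin [BT] |
| 24 | $G(2,5)$ | $1,1,3$ | 15 | 66 | 13/12 | arithmetic |
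| 25 | $G(2,5)$ | $1,2,2$ | 20 | 68 | 23/24 | arithmetic |
| 26 | $G(2,6)$ | $1^4,2$ | 28 | 76 | 7/8 | arithmetic |
| 27 | $G(2,7)$ | $1^7$ | 42 | 84 | 7/12 | arithmetic |
| 28 | $G(3,6)$ | $1^6$ | 42 | 84 | 7/12 | not treated |

*Table 1. Calabi–Yau complete intersection 3-folds in Grassmannians, numbered as in [AESZ].*

**Main results.** *Let $2\le k\le n-2$ and $n\ne 2k$. Let $Y\subset G(k,n)$ be a Calabi–Yau complete intersection of odd dimension at least three, of any multidegree. Then the monodromy group of its holomorphic period $I_0$ preserves a symplectic lattice and has finite index in the symplectic group of this lattice. In particular, the operators No. 24, 25, 26 and 27 have arithmetic monodromy.*

The rank of the lattice is at least $\dim Y+1$, so these groups have unbounded rank. The quintic and No. 6 show that neither $k\ge2$ nor $n\neq 2k$ can be dropped. We do not decide the other cases with $n=2k$, or the even-dimensional cases.

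No. 27 is Rødland's operator, which is shared by the Pfaffian and Grassmannian 3-folds [Rød]. No. 24 is
$$\theta^4-3q(3\theta+1)(3\theta+2)(11\theta^2+11\theta+3)-9q^2(3\theta+1)(3\theta+2)(3\theta+4)(3\theta+5),$$
where $\theta=q\frac{d}{dq}$. It has exponents $0,1,1,2$ at both singular points in $\mathbb C^*$, and $\Lambda>1$. It is therefore a counterexample to the rule of [HvS].

The proof describes part of the monodromy by twists along vector bundles, and then finds two twists which commute or have a small intersection number. A description of this kind was predicted by Kontsevich. It was developed for toric varieties by Horja [Hor], and for nonabelian gauged linear sigma models by Eager, Hori, Knapp and Romo [EHKR]. We prove the formulas that we need. Our derivation borrows the use of Laplace transforms from Iritani [Iri], and the passage from $\mathbb P^{n-1}$ to $G(k,n)$ by exterior powers of asymptotic solutions from [Ued] and [GGI].

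The paper is arranged in the following way. Section 2 collects definitions and quoted results. In Section 3 we determine the monodromy of a system in $k$ variables attached to $(\mathbb P^{n-1})^k$. In Section 4 we restrict this system to the diagonal, and obtain a lattice, Zariski density and several explicit transvections. In Section 5 we deduce the main results. The numbers needed for No. 26 are in Appendix A.

## 2. Preliminaries

### 2.1. $I$-functions and monodromy groups

Let $G=G(k,n)$, with tautological subbundle $\mathcal S$, quotient bundle $\mathcal Q$ and $H=c_1(\mathcal S^*)$. Let $Y\subset G$ be a smooth complete intersection of degrees $d_1,\dots,d_r\geq 1$ with $\sum d_j=n$. We always assume that $D=\dim Y=k(n-k)-r$ is odd and at least three. Since $G(k,n)\cong G(n-k,n)$, we also assume $2\le k<n/2$.

Let $q^H\sum_m J_mq^m$ be the small $J$-function of $G$ at $z=1$. The $I$-function of $Y$ is obtained by multiplying $J_m$ by $\prod_j\prod_{l=1}^{d_jm}(d_jH+l)$.

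**Definition 2.1.** The *holomorphic period* $I_0(q)$ is the component of the $I$-function in $H^0(G)$. Its *monodromy group* $\Gamma$ is the group induced by analytic continuation on the complex span of all branches of $I_0$.

We will see that this span is finite dimensional. For $h=(h_1,\dots,h_k)$ we write $|h|=\sum h_i$ and $\Delta(h)=\prod_{i<j}(h_i-h_j)$. Put $P=(\mathbb P^{n-1})^k$. We use the abelian/nonabelian correspondence in the following form.

**Fact 2.2** ([BCK], [Mar]). *Let $h_1,\dots,h_k$ be the Chern roots of $\mathcal S^*$. Then*
$$J_M=(-1)^{(k-1)M}\sum_{m\in\mathbb N^k,\ |m|=M}\frac{\Delta(h+m)}{\Delta(h)\prod_i\prod_{l=1}^{m_i}(h_i+l)^n}.$$
*For a symmetric polynomial $f$, we have*
$$\int_Gf=\frac1{k!}\int_Pf\prod_{i\ne j}(h_i-h_j),$$
*where on the right the $h_i$ are the hyperplane classes.*

### 2.2. A criterion for arithmeticity

Let $V$ be a symplectic $\mathbb Q$-vector space with a lattice $V_{\mathbb Z}$. A *transvection with centre* $\delta\ne0$ is a map $y\mapsto y-c\langle\delta,y\rangle\delta$ with $c\neq0$. We write $T_\delta$ for the transvection with $c=1$.

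**Fact 2.3** ([SV, Theorem 1.2]). *Let $\Gamma\subset \mathrm{Sp}(V_{\mathbb Z})$ be Zariski dense. Suppose that $\Gamma$ contains three transvections whose centres span a three-dimensional space $U$ on which the form is not zero. If the group generated by their restrictions to $U$ contains a nontrivial element of the unipotent radical of $\mathrm{Sp}(U)$, then $\Gamma$ has finite index.*

The next lemma records the way in which we apply this fact. The argument for (b) is that of [SV].

**Lemma 2.4.** *Let $\dim V\ge4$, let $\Gamma\subset\mathrm{Sp}(V_{\mathbb Z})$ be Zariski dense, and let $\delta_1,\delta_2$ be linearly independent with $T_{\delta_1},T_{\delta_2}\in\Gamma$. Then $\Gamma$ has finite index if*

(a) $\langle\delta_1,\delta_2\rangle=0$, *or*

(b) $\langle\delta_1,\delta_2\rangle\in\{\pm1,\pm2\}$.

*Proof.* By density there is $\delta_3\in\Gamma\delta_1$ which lies outside the plane $\mathbb Q\delta_1+\mathbb Q\delta_2$ and is orthogonal to neither $\delta_1$ nor $\delta_2$. Let $U$ be the span of the three vectors, and let $\bar U$ be its quotient by the one-dimensional radical of the form. Put $T_i=T_{\delta_i}$. The $T_i$ fix the radical. So it suffices to find a word in them which is trivial on $\bar U$ but not on $U$.

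In case (a), the images of $\delta_1$ and $\delta_2$ in $\bar U$ are nonzero and proportional. Hence $T_1^aT_2^{-b}$ is trivial on $\bar U$ for suitable $a,b>0$. It moves $\delta_3$, because $\delta_1$ and $\delta_2$ are independent.

In case (b), $T_1$ and $T_2$ act on $\bar U$ by $\left(\begin{smallmatrix}1&-m\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\m&1\end{smallmatrix}\right)$ with $1\le|m|\le2$. These matrices generate a subgroup of finite index in $\mathrm{SL}_2(\mathbb Z)$. So some power $T_3^a$ with $a>0$ agrees on $\bar U$ with a word $g$ in $T_1,T_2$. The plane $\mathbb Q\delta_1+\mathbb Q\delta_2$ is preserved by $g$ but not by $T_3^a$. Thus $T_3^ag^{-1}$ is the required word. ∎

### 2.3. Barnes functions

We write $\mathrm i=\sqrt{-1}$ and $\zeta=e^{2\pi\mathrm i/n}$. Functions of $z$ live on the universal cover of $\mathbb C^*$, where multiplication by $\zeta^a$ adds $2\pi a/n$ to the argument. For $b\in\mathbb R_{\ge0}^n$ and $|\arg z|<\pi/2$, put
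$$B_b(z)=\frac1{2\pi\mathrm i}\int_{\operatorname{Re}s=1}\prod_{l=1}^n\Gamma(s+b_l)\,(z/n)^{-ns}ds,\qquad \gamma=\sum_l b_l-\frac{n-1}2 .$$
This is the Meijer function $G^{n,0}_{0,n}((z/n)^n)$. It equals the sum of the residues of the integrand, and this sum continues it to all arguments. It solves
$$\prod_{l=1}^n\Big(z\frac d{dz}-nb_l\Big)u=(-z)^nu.\tag{2.1}$$

**Fact 2.5** ([Luk, §5.7]). *In the sector $|\arg z|<\pi+\pi/n$ there is an asymptotic expansion $B_b(z)\sim z^\gamma e^{-z}(c_0+c_1z^{-1}+\cdots)$ with $c_0\ne0$.*

At infinity, (2.1) has Poincaré rank one and distinct leading eigenvalues. The theory of Borel summation therefore gives the following.

**Fact 2.6** (see [Bal]).

(i) *Equation (2.1) has formal solutions $z^\gamma e^{-\zeta^az}(1+O(z^{-1}))$ for $a\in\mathbb Z/n$. For $\varphi$ outside a discrete subset of $\mathbb R$, each of them is the asymptotic expansion of a unique solution on a sector of opening greater than $\pi$ bisected by $\arg z=\varphi$. These solutions form a basis, and their expansions are of Gevrey order one.*

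(ii) *Suppose that $g$ has an expansion $\sum_{j\ge1}g_jz^{-j}$ of Gevrey order one on such a sector. Then $g(z)=\int_0^{e^{-\mathrm i\varphi}\infty}e^{-zs}\hat g(s)\,ds$ for large $z$ on the bisector. The Borel transform $\hat g$ is holomorphic near the ray of integration, including at $s=0$, and grows at most exponentially.*

In particular, every solution of (2.1) is $O(|z|^\gamma e^{|z|})$ at infinity on each sector of finite opening.

## 3. Monodromy for products of projective spaces via Laplace transforms

### 3.1. The periods

Put $R_1=K(\mathbb P^{n-1})=\mathbb Z[L^{\pm1}]/(1-L)^n$ and $R=K(P)=R_1^{\otimes k}$, with generators $L_1,\dots,L_k$. We write $\chi$ for the Euler characteristic on either ring. For $\mu\in\mathbb Z^k$ put $L^\mu=\prod L_i^{\mu_i}$. We also put
$$\mathbf L=L_1\cdots L_k,\qquad \kappa=\prod_j(1-\mathbf L^{-d_j}),\qquad C=\prod_jd_j^{d_j}.$$

Let $w=(w_1,\dots,w_k)$ vary in the universal cover of $(\mathbb C^*)^k$, and let $q_i=w_i^n/C$. For $E\in R_{\mathbb C}$ define
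$$\Psi_E(w)=\operatorname*{Res}_{h=0}\frac{E(e^{2\pi\mathrm ih_1},\dots,e^{2\pi\mathrm ih_k})}{\prod_i(1-e^{-2\pi\mathrm ih_i})^n}\sum_{m\in\mathbb N^k}\frac{\prod_j\Gamma(1+d_j|m+h|)}{\prod_i\Gamma(1+m_i+h_i)^n}\prod_iq_i^{m_i+h_i},\tag{3.1}$$
where the residue is taken in each variable $h_i$. By Stirling's formula the series converges on $\Omega=\{\sum_i|w_i|<1\}$. The term $m=0$ shows that $E\mapsto\Psi_E$ is injective. We have $\Psi_{L^\mu E}(w)=\Psi_E(\zeta^\mu w)$, so the loop around $q_i=0$ acts as multiplication by $L_i$.

Put $\theta_i=q_i\partial/\partial q_i$ and $\vartheta=\sum\theta_i$. The functions $\Psi_E$ are annihilated by the operators
$$\theta_i^n-q_i\prod_j\prod_{l=1}^{d_j}(d_j\vartheta+l)\qquad(1\le i\le k).$$
The principal symbols $\xi_i^n-w_i^n(\xi_1+\dots+\xi_k)^n$ have a nonzero common root only over the hyperplanes
$$H_\mu=\{c_\mu(w)=1\},\qquad c_\mu(w)=\sum_i\zeta^{\mu_i}w_i,\qquad\mu\in(\mathbb Z/n)^k.$$
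Hence each $\Psi_E$ continues along every path that avoids these hyperplanes. Let $\mathcal M$ be the complement of their image in the torus with coordinates $q_i$.

We now write $\Psi_E$ as a Laplace integral. For $E\in R_{1,\mathbb C}$ put
$$Z_E(z)=\operatorname*{Res}_{h=0}\frac{E(e^{2\pi\mathrm ih})}{(1-e^{-2\pi\mathrm ih})^n}\sum_{m\ge0}\frac{(z/n)^{n(m+h)}}{\Gamma(1+m+h)^n}.$$
These are the solutions of $(z\,d/dz)^nZ=z^nZ$, and $Z_{LE}(z)=Z_E(\zeta z)$. By the reflection formula for $\Gamma$, the function $Z_1(z)$ is a nonzero multiple of $B_0(e^{\pi\mathrm i}z)$. Fact 2.5 gives
$$Z_1(z)\sim c\,z^{-(n-1)/2}e^{z}\quad\text{for } -2\pi-\tfrac\pi n<\arg z<\tfrac\pi n,\qquad c\neq 0.\tag{3.2}$$
If $E=\sum_{a=0}^{n-1}e_aL^{-a}$, then $\chi(E)=e_0$. Applying (3.2) to each term, we obtain
$$\lim_{z\to\infty}Z_E(z)/Z_1(z)=\chi(E)\quad\text{along every ray with }|\arg z|<\pi/n.\tag{3.3}$$

Let $b$ consist of the $n$ numbers $l/d_j$ with $1\le l\le d_j$. By Gauss's multiplication formula, a suitable multiple $K$ of $B_b$ satisfies
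$$\int_0^\infty K(z)(z/n)^{ns}\frac{dz}z=C^{-s}\prod_j\Gamma(1+d_js).$$
For $K$ we have $\gamma=(r+1)/2$. Near zero, $K(z)=O(|z|^\epsilon)$ for some $\epsilon>0$, while $Z_E$ grows at most like a power of $\log z$. Termwise integration gives
$$\Psi_{E_1\otimes\cdots\otimes E_k}(w)=\int_0^\infty K(z)\prod_iZ_{E_i}(w_iz)\frac{dz}z\qquad(w\in\Omega).\tag{3.4}$$

For $J\subset\{1,\dots,r\}$ put $d_J=\sum_{j\in J}d_j$. The function $\prod_j(1-e^{-2\pi\mathrm id_js})\Gamma(1+d_js)$ is entire. The residue series of $K$ therefore shows that
$$\sum_J(-1)^{\#J}K(\zeta^{d_J}z)=0.\tag{3.5}$$

### 3.2. Continuation along a ray

Fix $w^*$ and consider the complex line $x\mapsto xw^*$, with a small positive $x$ as base point. We continue functions along the ray $x>0$, passing *above* the points where it meets a hyperplane. The *lasso* at such a point is the loop which reaches it in this way, encircles it counterclockwise, and returns along the same path.

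We call $\mu\in\mathbb Z^k$ *admissible* for $w^*$ if
$$c_\mu(w^*)=1\qquad\text{and}\qquad\Big|\arg w_i^*+\frac{2\pi\mu_i}n\Big|<\frac\pi2+\frac\pi n\quad(1\le i\le k).$$

Choose a sufficiently small $\varphi>0$. By Fact 2.6 there is, for each $i$, a basis $(A_{i,a})_{a\in\mathbb Z/n}$ of $R_{1,\mathbb C}$ such that
$$Z_{A_{i,a}}(z)\sim z^{-(n-1)/2}e^{\zeta^az}$$
on a sector of opening greater than $\pi$ bisected by $\arg w_i^*+\varphi$. The elements $A_\nu=\bigotimes_iA_{i,\nu_i}$, for $\nu\in(\mathbb Z/n)^k$, form a basis of $R_{\mathbb C}$.

**Lemma 3.1.**

(i) *Near a point of the ray, the continuation of $\Psi_{A_\nu}$ is holomorphic if the point is not on $H_\nu$. Otherwise it has the form $f_1\log(1-c_\nu)+f_2$ with $f_1,f_2$ holomorphic.*

(ii) *If $\mu$ is admissible, then $\chi(A_\nu L^{-\mu})=0$ for all $\nu\not\equiv\mu \pmod n$.*

*Proof.* (i) For $A_\nu$, the integrand of (3.4) is $e^{-(1-c_\nu(w))z}g(z,w)\,dz$. Here $g$ has an expansion of Gevrey order one on a sector of opening greater than $\pi$ bisected by $\varphi$, locally uniformly for $w$ near the ray. The expansion lies in $z^{-p}\mathbb C[[z^{-1}]]$, where
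$$p=\frac{k(n-1)-r+1}2=\frac{D+1}2+\binom k2$$
is a positive integer.

Put $F(t,w)=\int_0^\infty e^{-tz}g(z,w)\,dz$, so that $\Psi_{A_\nu}(w)=F(1-c_\nu(w),w)$. Rotating the ray of integration continues $F$ to $|\arg t+\varphi|<\pi$. Along our path, $t=1-xc_\nu(w^*)$ stays in this region when $\varphi$ is small. Indeed, if $c_\nu(w^*)$ is not a positive real number, then $\arg t$ stays in a compact subset of $(-\pi,\pi)$. If it is a positive real number, then $t$ passes below zero and continues with $\arg t=-\pi$. This proves the first assertion.

For the second, take $z_0$ large with argument $\varphi$. The integral from $0$ to $z_0$ is entire in $t$. By Fact 2.6 (ii), the rest of $F$ equals
$$\int_0^{e^{-\mathrm i\varphi}\infty}\frac{e^{-z_0(s+t)}\hat g(s,w)}{s+t}\,ds.$$
Near $t=0$ this Cauchy integral is $-\hat g(-t,w)\log t$ plus a holomorphic function of $(t,w)$.

(ii) By admissibility, the sector used for the index $i$ contains a ray on which $|\arg(\zeta^{\mu_i}z)|<\pi/n$. On this ray $e^{\zeta^az}/e^{\zeta^{\mu_i}z}\to0$ for every $a\not\equiv\mu_i$. Applying (3.3) to $A_{i,a}L^{-\mu_i}$ at the point $\zeta^{\mu_i}z$ gives $\chi(A_{i,a}L^{-\mu_i})=0$. ∎

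**Lemma 3.2.** *Let $\mu$ be admissible. Consider the loop which runs just below the ray to a point slightly beyond $x=1$ and returns just above it. Continuation along this loop sends $\Psi_{L^\mu}$ to $\Psi_{(1-\kappa)L^\mu}$.*

*Proof.* Replacing $w^*$ by $\zeta^\mu w^*$, we may assume $\mu=0$. Near the line we use the coordinates $w=e^\tau v$, where $\sum v_i=1$ and $v$ is close to $w^*$. Put $\mathcal Z(z)=\prod_iZ_1(e^{-\pi\mathrm i}v_iz)$. By (3.2) and admissibility, $\mathcal Z(z)=O(e^{-z})$ at infinity on $|\arg z|\le\pi/2$. The function $K$ also decays exponentially on $|\arg z|<\pi/2$. Hence
$$f(\tau,v)=\int_0^\infty K(e^{-(\tau+\pi\mathrm i)/2}z)\,\mathcal Z(e^{(\tau+\pi\mathrm i)/2}z)\frac{dz}z$$
is holomorphic on the strip $-2\pi<\operatorname{Im}\tau<0$.

On the line $\operatorname{Im}\tau=-\pi$ we may rescale $z$. One rescaling and (3.4) show that $f(\tau,v)=\Psi_1(e^\tau v)$ for $\operatorname{Re}\tau\ll0$. The opposite rescaling shows that, for $\operatorname{Re}\tau>0$, $f$ agrees with
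$$f_\infty(\tau,v)=\int_0^\infty K(e^{-\tau-\pi\mathrm i}z)\,\mathcal Z(z)\frac{dz}z .$$
The function $f_\infty$ is holomorphic on the whole half plane $\operatorname{Re}\tau>0$, because $K(z)=O(|z|^\gamma e^{|z|})$. By (3.5),
$$\sum_J(-1)^{\#J}f_\infty(\tau-2\pi\mathrm id_J/n,v)=0.\tag{3.6}$$

Let $\Psi_E^+$ and $\Psi_E^-$ be the continuations of $\Psi_E$ to small $\tau>0$ from above and from below the real axis. Then
$$\Psi_1^-=f_\infty(\tau,v),\qquad \Psi^+_{\mathbf L^{-d}}=f_\infty(\tau-2\pi\mathrm id/n,v)\quad(0<d\le n),$$
since in each case the shifted path stays inside the strip. So (3.6) reads $\Psi_1^-+\Psi^+_{\kappa-1}=0$, which is the claim. ∎

### 3.3. The monodromy group

On the ideal $\kappa R$ define
$$\langle\kappa E,\kappa F\rangle=\frac1{k!}\chi(\kappa E^\vee F).$$
We have $\kappa^\vee=(-1)^r\mathbf L^n\kappa$ and $\omega_P=\mathbf L^{-n}$, and $\dim P-r$ is odd. By Serre duality the right hand side is antisymmetric in $E$ and $F$. Hence it depends only on $\kappa E$ and $\kappa F$. The form is nondegenerate because the Euler form on $R$ is.

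**Proposition 3.3.** *The functions $\Psi_E$ form a local system on $\mathcal M$ with fibre $R_{\mathbb C}$. Its monodromy group is generated by $L_1,\dots,L_k$ and*
$$T(E)=E-\chi(E)\kappa.$$
*This group preserves $\kappa R$ and its symplectic form, and acts irreducibly on $\kappa R_{\mathbb C}$.*

*Proof.* Take $w^*=(1/k,\dots,1/k)$. This point lies on $H_0$ and on no other $H_\mu$, and the open segment from $0$ to $w^*$ lies in $\Omega$. By Lemma 3.1, the lasso at $w^*$ fixes the $A_\nu$ with $\nu\neq0$, and these span $\ker\chi$. By Lemma 3.2 it sends $1$ to $1-\kappa$. So it acts by $T$.

The fundamental group of the complement of an affine complex hyperplane arrangement is generated by the meridians along the shortest segments from a general base point to the hyperplanes [AB, Theorem 1.1]. Apply this to the $H_\mu$ and the coordinate hyperplanes, with a base point close to $0$. The meridians of the coordinate hyperplanes lie in $\Omega$. The point of $H_\mu$ nearest to $0$ is $\zeta^{-\mu}w^*$. So the meridian of $H_\mu$ is, up to a path in $\Omega$, a translate of the lasso above. It follows that $\pi_1(\mathcal M)$ is generated by this lasso and the loops around $q_i=0$. This proves the first two assertions.

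On $\kappa R$ we have $T(y)=y-k!\langle\kappa,y\rangle\kappa$, so all the generators preserve $\kappa R$ and the form. A nonzero invariant subspace of $\kappa R_{\mathbb C}$ contains a vector which is not orthogonal to some $\kappa L^\mu$. Applying $L^\mu TL^{-\mu}$ shows that the subspace contains $\kappa L^\mu$. Hence it is all of $\kappa R_{\mathbb C}$. ∎

## 4. Monodromy for Grassmannians via the abelian/nonabelian correspondence

### 4.1. Restriction to the diagonal

Let $\mathcal C\subset\mathcal M$ be the curve $q_1=\dots=q_k=(-1)^{k-1}q$. We take a base point near $q=0$ with $w_1=\dots=w_k$. Permutations of the variables commute with the action of $\pi_1(\mathcal C)$. So the anti-invariant part $W$ of $\kappa R_{\mathbb Q}$ is a symplectic representation of $\pi_1(\mathcal C)$, with the invariant lattice $W\cap\kappa R$.

Put $a_\mu=\sum_{\sigma\in\mathfrak S_k}\operatorname{sgn}(\sigma)L^{\sigma\mu}$ and $\rho=(k-1,\dots,1,0)$. We regard a symmetric Laurent polynomial $F$ in the $L_i$ as a virtual bundle on $G$, so that $\sum L_i=\mathcal S^*$ and $\mathbf L=\mathcal O(1)$. We put
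$$[F]=\kappa a_\rho F\in W.$$
Weyl's character formula gives $[\Sigma^\lambda\mathcal S^*]=\kappa a_{\lambda+\rho}$. We have $a_\rho^\vee a_\rho=\prod_{i\ne j}(1-L_i/L_j)$. So Fact 2.2, the Riemann–Roch theorem and the Koszul complex give
$$\langle[E],[F]\rangle=\chi(Y,E^\vee\otimes F).\tag{4.1}$$
The loop around $q=0$ acts by $[F]\mapsto[F(1)]$. The rank of $F$ and the number $c_1(F)H^{D-1}$ depend only on $[F]$, since they give the two leading coefficients of the polynomial $m\mapsto\langle[\mathcal O(-m)],[F]\rangle$.

For a $k$-element subset $I\subset\mathbb Z/n$ put $u_I=\sum_{a\in I}\zeta^a$.

**Proposition 4.1.** *Let $\mu_1>\dots>\mu_k$ be integers with $\mu_1-\mu_k<n$. Let $I$ be their set of residues, and suppose that $u=u_I\ne0$. Assume the following for some choice of $\arg u$:*

(i) $|2\pi\mu_i/n-\arg u|<\pi/2+\pi/n$ *for all $i$;*

(ii) $u_{I'}\ne u$ *for all $I'\ne I$;*

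(iii) *on the ray through $w^*=(u^{-1},\dots,u^{-1})$, the lassos at the points preceding $w^*$ fix $a_\mu$.*

*Then the lasso at $w^*$ acts on anti-invariant elements of $R_{\mathbb C}$ by*
$$E\longmapsto E-\chi(EL^{-\mu})\,\kappa a_\mu .\tag{4.2}$$
*On $W$ this is the transvection $T_{\kappa a_\mu}$. Conditions (ii) and (iii) hold if $u_{I'}\notin[1,\infty)\cdot u$ for all $I'\neq I$.*

*Proof.* On this ray the bases $(A_{i,a})_a$ do not depend on $i$. So the anti-invariant part of $R_{\mathbb C}$ has a basis $(A_{I'})$ indexed by $k$-element subsets, obtained by antisymmetrizing the $A_\nu$. By Lemma 3.1 (i), $A_{I'}$ is fixed by the lasso at $xw^*$ unless $xu_{I'}=u$. This proves the last assertion. Together with (ii), it also shows that the lasso at $w^*$ fixes $A_{I'}$ for every $I'\ne I$.

By (i), all permutations of $\mu$ are admissible. By Lemma 3.1 (ii), the functional $E\mapsto\chi(EL^{-\mu})$ vanishes on $A_{I'}$ for $I'\neq I$. It takes the value $1$ on $a_\mu$, because for $\sigma\ne1$ some entry of $\sigma\mu-\mu$ lies strictly between $-n$ and $0$. Hence the lasso fixes the kernel of this functional.

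The loop of Lemma 3.2 consists of the preceding lassos followed by the lasso at $w^*$. It sends $a_\mu$ to $(1-\kappa)a_\mu$. By (iii), so does the lasso at $w^*$ alone. This proves (4.2). Finally, for $y\in W$ we have $\chi(yL^{-\mu})=\chi(a_\mu^\vee y)/k!=\langle\kappa a_\mu,y\rangle$. ∎

### 4.2. Vanishing cycles

For $k=2$ we write $\mathcal A=\operatorname{Sym}^2\mathcal S^*(-1)$. This is the bundle of traceless endomorphisms of $\mathcal S$.

**Proposition 4.2.** *The image of $\pi_1(\mathcal C)$ in $\mathrm{Sp}(W)$ contains $T_{[\mathcal O]}$, $T_{[\mathcal S^*]}$ and $T_{[\mathcal S]}$. If $k=2$ and $n\ge7$, it also contains $T_{[\mathcal A]}$.*

*Proof.* Put $\alpha=\pi/n$, so that $k\alpha<\pi/2$. To check Proposition 4.1, we rotate all the roots $\zeta^a$ by $e^{-\mathrm i(k-1)\alpha}$. They become $e^{\mathrm im\alpha}$ with $m=2a-k+1$.

*Step 1: the bundle $\mathcal O$.* Here $\mu=\rho$, which gives $m=k-1,k-3,\dots,-(k-1)$. The sum is $u_0=\sin k\alpha/\sin\alpha>0$, and (i) holds. These are the $k$ roots of largest real part, so every other subset has a sum of strictly smaller real part. Thus Proposition 4.1 applies.

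*Step 2: the case $k=2$.* If a sum of two unit vectors lies on a given open ray, then the two vectors are symmetric about that ray.

For $\mathcal S^*$ we have $\mu=(2,0)$. Both roots make the angle $2\alpha<\pi/2$ with their sum, and no pair of distinct roots on the same ray makes a smaller angle. So Proposition 4.1 applies. Since $\mathcal S=\mathcal S^*(-1)$, we obtain $T_{[\mathcal S]}$ by conjugation.

For $\mathcal A$ we have $\mu=(2,-1)$. The angle is $3\alpha$, which is less than $\pi/2$ for $n\ge7$. Conditions (i) and (ii) hold, and the only pair with a larger sum on the same ray is $\{1,0\}$. By Step 1, the lasso for that pair is given by (4.2) with $\mu=\rho$. It fixes $a_{(2,-1)}$, because
$$\chi(a_{(2,-1)}L^{-\rho})=\chi(L_1L_2^{-1})-\chi(L_1^{-2}L_2^{2})=0.$$
The other preceding lassos act trivially on anti-invariant elements, as in the proof of Proposition 4.1. So (iii) holds.

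*Step 3: the case $k\ge3$.* For $\mathcal S^*$ we have $\mu=\rho+(1,0,\dots,0)$, so $m=k-1$ is replaced by $m=k+1$. Let $u_1$ be the resulting sum. Then
$$\operatorname{Im}u_1=2\sin\alpha\cos k\alpha>0,\qquad\operatorname{Im}(e^{-\mathrm i\alpha}u_1)=-\sin(k-2)\alpha<0 .$$
Hence $\beta=\arg u_1$ lies in $(0,\alpha)$. Each root in our subset satisfies $|m\alpha-\beta|<(k+1)\alpha$, which gives (i).

The projections $\cos(m\alpha-\beta)$ of the roots to the direction $\beta$ are distinct. Number the roots $1,2,\dots,n$ by decreasing projection. The roots numbered $k-1,\,k,\,k+1,\,k+2$ have $m=k-1,\,-(k-1),\,k+1,\,-(k+1)$. Consider the subsets
$$\{1,\dots,k\},\quad\{1,\dots,k-1,k+1\},\quad\{1,\dots,k-2,k,k+1\},\quad\{1,\dots,k-1,k+2\}.$$
The third is ours. The sums of the first two have arguments $0$ and $2\alpha$, so they do not lie on the ray of $u_1$.

The projections of the third and fourth sums are less than that of the first by $2\sin\alpha\sin(k\alpha-\beta)$ and $2\sin\alpha\sin(k\alpha+\beta)$ respectively. The second difference is the larger one, since $k\alpha<\pi/2$. Every remaining subset is obtained from the third or the fourth by increasing some entries, so its projection is strictly smaller than that of $u_1$. Therefore no other subset has its sum in $[1,\infty)\cdot u_1$, and Proposition 4.1 applies.

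For $\mathcal S$ we have $\mu=\rho-(0,\dots,0,1)$. This is the complex conjugate configuration, so the same argument applies. ∎

### 4.3. The monodromy group of $I_0$

Let $V\subset W$ be the span of the $\pi_1(\mathcal C)$-orbit of $[\mathcal O]$, and put $V_{\mathbb Z}=V\cap\kappa R$. We need two more quoted results.

**Fact 4.3** ([Moc, Theorem 25.30]). *The pull-back of a semisimple complex local system by a morphism of smooth quasi-projective varieties is semisimple.*

**Fact 4.4** ([Del, Lemme 5.11]). *In characteristic zero, a Lie subalgebra of $\mathfrak{sp}(V)$ which acts irreducibly and is generated by endomorphisms $y\mapsto\langle\delta,y\rangle\delta$ is equal to $\mathfrak{sp}(V)$.*

**Proposition 4.5.** *The form on $V$ is nondegenerate, and $\dim V\ge D+1$. The span of the branches of $I_0$ is isomorphic to $V_{\mathbb C}$ as a representation of $\pi_1(\mathcal C)$. Under this isomorphism, $\Gamma$ is a Zariski dense subgroup of $\mathrm{Sp}(V_{\mathbb Z})$.*

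*Proof.* *Step 1: irreducibility.* By Proposition 3.3 and Fact 4.3, $W_{\mathbb C}$ is semisimple. The transvection $T_{[\mathcal O]}$ acts nontrivially on some irreducible summand. That summand contains $[\mathcal O]$, so it is $V_{\mathbb C}$.

The space $V$ contains every $[\mathcal O(m)]$, and $\langle[\mathcal O],[\mathcal O(m)]\rangle$ is a polynomial of degree $D$ in $m$. So $\dim V\ge D+1$ and the form on $V$ is not zero. By irreducibility it is nondegenerate.

*Step 2: the period $I_0$.* The map
$$E\longmapsto\Delta(\theta_1,\dots,\theta_k)\Psi_E\big|_{\mathcal C}$$
commutes with continuation along $\mathcal C$. It replaces the series in (3.1) by
$$q_1^{|h|}\sum_m q_1^{|m|}\Delta(m+h)\frac{\prod_j\Gamma(1+d_j|m+h|)}{\prod_i\Gamma(1+m_i+h_i)^n}.$$
This expression is antisymmetric in $h$. By Fact 2.2 it equals $\Delta(h)\,(I_0(q)+O(h))$.

Take $E=(\mathbf L-1)^D[\mathcal O]\in V$. The term of lowest degree in $E(e^{2\pi\mathrm ih})$ is a nonzero multiple of $|h|^{k(n-k)}\Delta(h)$. The product $|h|^{k(n-k)}\Delta(h)^2$ has degree $k(n-1)$, so terms of higher degree do not contribute to the residue. By Fact 2.2, its coefficient of $\prod h_i^{n-1}$ is $\pm k!\deg G$. Thus $E$ is sent to a nonzero multiple of $I_0$. Since $V_{\mathbb C}$ is irreducible, the map identifies it with the span of the branches of $I_0$.

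*Step 3: density.* The group $\pi_1(\mathcal C)$ is generated by conjugates of the loop around $q=0$ and of lassos. The first acts unipotently. A lasso $M$ adds $2\pi\mathrm i f_1$ to a function $f_1\log(1-c_\nu)+f_2$ as in Lemma 3.1 (i), and it fixes $f_1$. So $(M-1)^2=0$. Thus $\Gamma$ is generated by unipotent elements, and its Zariski closure $\mathbf G$ is connected.

The orbit $\mathbf G\cdot[\mathcal O]$ is then an irreducible variety which spans $V_{\mathbb C}$. For each $\delta$ in this orbit, $\operatorname{Lie}\mathbf G$ contains $y\mapsto\langle\delta,y\rangle\delta$. Suppose that a subspace is stable under these endomorphisms and contains $y\ne0$. It then contains the dense open part of the orbit on which $\langle\delta,y\rangle\ne0$, so it is $V_{\mathbb C}$. By Fact 4.4, $\mathbf G=\mathrm{Sp}(V_{\mathbb C})$. ∎

Let $F$ be one of the bundles in Proposition 4.2. Since $F$ has positive rank, $\langle[F],[\mathcal O(m)]\rangle\ne0$ for large $m$. As $T_{[F]}$ preserves $V$, it follows that $[F]\in V$. So $T_{[F]}$ restricts to a transvection in $\Gamma$.

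## 5. Arithmeticity via pairs of vanishing cycles

By Proposition 4.5 and Lemma 2.4, it remains to find a suitable pair $\delta_1,\delta_2$ in each case. Let $\ell$ be the number of indices $j$ with $d_j=1$.

**Lemma 5.1.** *We have $\chi(Y,\mathcal O(1))=\binom nk-\ell$, $\chi(Y,\mathcal S^*)=n$ and $\chi(Y,\operatorname{Sym}^2\mathcal S^*)=\binom{n+1}2$. Moreover,*
$$\chi(Y,\mathcal S^*\otimes\mathcal S^*)=\begin{cases}n^2&(k\ge3),\\ n^2-\ell&(k=2).\end{cases}$$

*Proof.* The Koszul complex gives $\chi(Y,F)=\sum_J(-1)^{\#J}\chi(G,F(-d_J))$. The first formula follows, since $\mathcal O(-d)$ is acyclic for $0<d<n$.

Let $F=\Sigma^\lambda\mathcal S^*$ be $\mathcal S^*$, $\operatorname{Sym}^2\mathcal S^*$, or, if $k\ge3$, $\wedge^2\mathcal S^*$. By Bott's theorem, $F(-d)$ is acyclic if one of the numbers $\lambda_i+n-i-d$ with $1\le i\le k$ lies in $[0,n-k-1]$. For $1\le d\le n$, the largest of these numbers is at least $0$ and the smallest is at most $n-k-1$. Consecutive ones differ by at most $3\le n-k$. So $F(-d)$ is acyclic, and $\chi(Y,F)=\chi(G,F)=\dim\Sigma^\lambda\mathbb C^n$. For $k=2$ we use $\wedge^2\mathcal S^*=\mathcal O(1)$ instead. ∎

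By Serre duality $\chi(Y,\mathcal S)=-n$. Hence
$$T_{[\mathcal O]}^{-1}[\mathcal S]=[\mathcal S]-n[\mathcal O]=-[\mathcal Q],$$
and $T_{[\mathcal Q]}\in\Gamma$. The bundles $\mathcal Q$ and $\mathcal S^*$ both have first Chern class $H$, and their ranks differ because $n\ne2k$. So $[\mathcal Q]$ and $[\mathcal S^*]$ are linearly independent. By (4.1) and Lemma 5.1,
$$\langle[\mathcal Q],[\mathcal S^*]\rangle=n\chi(Y,\mathcal S^*)-\chi(Y,\mathcal S^*\otimes\mathcal S^*)=\begin{cases}0&(k\ge3),\\ \ell&(k=2).\end{cases}\tag{5.1}$$

### 5.1. The case $k\ge3$, and the case $k=2$ with $\ell\le2$

By (5.1), Lemma 2.4 applies to $[\mathcal Q]$ and $[\mathcal S^*]$.

For $k=2$ the number $r$ is odd. If $n=5$, then $D\geq 3$ forces $r\le3$, and so $\ell\le2$. This covers No. 24 and No. 25. If $n=6$, then $\ell\le2$ unless the degrees are $1,1,1,1,2$, which is No. 26.

### 5.2. The case $k=2$, $n\ge7$

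We use $[\mathcal O]$ and $[\mathcal A]$. The bundle $\mathcal A$ is self-dual and $Y$ is Calabi–Yau of odd dimension. So Serre duality gives
$$\langle[\mathcal O],[\mathcal A]\rangle=\chi(Y,\mathcal A)=0.$$
If the two classes were dependent, comparing ranks would give $[\mathcal A]=3[\mathcal O]$. Pairing with $[\mathcal O(-1)]$ would then give $\binom{n+1}2=3\binom n2-3\ell$, that is, $\ell=n(n-2)/3>n$. This is impossible, so Lemma 2.4 (a) applies. This case includes No. 27.

### 5.3. The case of No. 26

Put $o_j=[\mathcal O(j)]$ and $s_j=[\mathcal S^*(j)]$, and let $M=\mathbf L\circ T_{o_0}\circ T_{s_0}\in\Gamma$. The intersection numbers in Appendix A give $Ms_0=s_1-6o_1$ and
$$\delta_1:=M^{-1}s_0=s_{-1}-6o_0+4s_0,\qquad\delta_2:=M^2s_0=s_2-6o_2+4s_1-4o_1 .$$
Both $T_{\delta_1}$ and $T_{\delta_2}$ are conjugates of $T_{s_0}$ in $\Gamma$. We compute
$$\begin{aligned}
\langle s_{-1},\delta_2\rangle&=544-6\cdot170+4\cdot176-4\cdot46=44,\\
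\langle o_0,\delta_2\rangle&=170-6\cdot50+4\cdot46-4\cdot11=10,\\
\langle s_0,\delta_2\rangle&=176-6\cdot46+4\cdot32-4\cdot6=4.
\end{aligned}$$
Hence $\langle\delta_1,\delta_2\rangle=44-60+16=0$. The class $\delta_1$ has rank $4$, while $\delta_2$ is nonzero and has rank $0$. So they are independent, and Lemma 2.4 (a) applies.

This completes the proof of the main results. ∎

## Appendix A. Intersection numbers for No. 26

Let $Y\subset G(2,6)$ have degrees $1,1,1,1,2$, so that $H^3=28$. By (4.1),
$$\langle o_i,o_j\rangle=P_1(j-i),\qquad\langle o_i,s_j\rangle=P_2(j-i+\tfrac12),\qquad\langle s_i,s_j\rangle=P_3(j-i)$$
for cubic polynomials $P_1,P_2,P_3$. They are odd, by Serre duality and $\mathcal S=\mathcal S^*(-1)$. Their leading coefficients are $28/6$ times the ranks $1,2,4$. Lemma 5.1 gives $P_1(1)=11$, $P_2(\frac12)=6$ and $P_3(1)=32$. Therefore
$$P_1(t)=\frac{14t^3+19t}3,\qquad P_2(t)=\frac{28t^3+29t}3,\qquad P_3(t)=\frac{56t^3+40t}3.$$
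The other values used in Section 5.3 are
$$P_1(2)=50,\qquad P_2(\tfrac32)=46,\qquad P_2(\tfrac52)=170,\qquad P_3(2)=176,\qquad P_3(3)=544.$$

## References

[AB] D. Allcock and T. Basak, *Geometric generators for braid-like groups*, Geom. Topol. 20 (2016).

[AESZ] G. Almkvist, C. van Enckevort, D. van Straten and W. Zudilin, *Tables of Calabi–Yau equations*, arXiv:math/0507430.

[Bal] W. Balser, *Formal power series and linear systems of meromorphic ordinary differential equations*, Springer, 2000.

[BCK] A. Bertram, I. Ciocan-Fontanine and B. Kim, *Two proofs of a conjecture of Hori and Vafa*, Duke Math. J. 126 (2005).

[BCKS] V. Batyrev, I. Ciocan-Fontanine, B. Kim and D. van Straten, *Conifold transitions and mirror symmetry for Calabi–Yau complete intersections in Grassmannians*, Nuclear Phys. B 514 (1998).

[BT] C. Brav and H. Thomas, *Thin monodromy in Sp(4)*, Compos. Math. 150 (2014).

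[Chm] T. Chmiel, *Orphan Calabi–Yau threefold with arithmetic monodromy group*, arXiv:2210.02367.

[Del] P. Deligne, *La conjecture de Weil. I*, Publ. Math. IHÉS 43 (1974).

[DO] *Arithmeticity of some double octic monodromy groups*, arXiv:2612.22838.

[EHKR] R. Eager, K. Hori, J. Knapp and M. Romo, *Grade restriction rule for D-brane transport in non-Abelian gauged linear sigma models*, arXiv:2611.24250.

[GGI] S. Galkin, V. Golyshev and H. Iritani, *Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures*, Duke Math. J. 165 (2016).

[GS] P. Griffiths and W. Schmid, *Recent developments in Hodge theory: a discussion of techniques and results*, in: Discrete subgroups of Lie groups and applications to moduli, Oxford Univ. Press, 1975.

[Hor] R. P. Horja, *Hypergeometric functions and mirror symmetry in toric varieties*, arXiv:math/9912109.

[HvS] J. Hofmann and D. van Straten, *Some monodromy groups of finite index in $Sp_4(\mathbb Z)$*, arXiv:1312.3063.

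[Iri] H. Iritani, *Quantum cohomology and periods*, Ann. Inst. Fourier 61 (2011).

[Luk] Y. L. Luke, *The special functions and their approximations*, Vol. I, Academic Press, 1969.

[Mar] S. Martin, *Symplectic quotients by a nonabelian group and by its maximal torus*, arXiv:math/0001002.

[Moc] T. Mochizuki, *Asymptotic behaviour of tame harmonic bundles and an application to pure twistor D-modules, II*, Mem. Amer. Math. Soc. 185 (2007), no. 870.

[Rød] E. A. Rødland, *The Pfaffian Calabi–Yau, its mirror, and their link to the Grassmannian $G(2,7)$*, Compositio Math. 122 (2000).

[Sar] P. Sarnak, *Notes on thin matrix groups*, in: Thin groups and superstrong approximation, MSRI Publ. 61, 2014.

[Sin] S. Singh, *Arithmeticity of four hypergeometric monodromy groups associated to Calabi–Yau threefolds*, Int. Math. Res. Not. (2015).

[SV] S. Singh and T. N. Venkataramana, *Arithmeticity of certain symplectic hypergeometric groups*, Duke Math. J. 163 (2014).

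[Ued] K. Ueda, *Stokes matrices for the quantum cohomologies of Grassmannians*, Int. Math. Res. Not. (2005).
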